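\documentclass[11pt, reqno]{article}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\lra}{\leftrightarrow}

\begin{document}
\title{A short proof of replica symmetry breaking\\ in the Ising model with a weak random field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the Ising model on a cube in $\Z^d$, $d\ge 2$, with free boundary condition and an i.i.d.~external field whose strength is the inverse square root of the volume. Chatterjee proved that at every subcritical temperature, the overlap in this model displays replica symmetry breaking, non-self-averaging and ultrametricity. The existing proof relies on Pisztora's coarse graining, on two theorems of Bodineau, and on crossing estimates when $d=2$. This article gives a short proof of the same results that needs none of these tools and treats all dimensions at once. The main step compares the mean square magnetization at two length scales, using a four-spin correlation inequality and the discrete Poincar\'e inequality.
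\end{abstract}

\section{Introduction}
The random field Ising model (RFIM), which goes back to Imry and Ma~\cite{imryma}, is the Ising ferromagnet with i.i.d.~random external fields at its sites. It is natural to ask whether this model can behave like a mean-field spin glass. The question is usually phrased in terms of the overlap between configurations sampled independently from one realization of the Gibbs measure. Replica symmetry breaking means that the overlap fails to concentrate. Non-self-averaging means that its law given the disorder remains random for large systems. Ultrametricity means that among the three overlaps of three configurations, the two smallest are nearly equal.

For a Gaussian field of fixed strength, replica symmetry is not broken~\cite{chatterjee15}. However, Chatterjee~\cite{chatterjee23} showed that all three properties appear below the critical temperature of the Ising model if the field strength scales as the inverse square root of the volume. The hard part of that work is a statement about zero field: in a finite cube with free boundary condition, most pairs of spins are almost as strongly correlated as they are in infinite volume.

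The proof of this statement in \cite{chatterjee23}, attributed there to Duminil-Copin, uses Pisztora's coarse graining~\cite{pisztora} in the form given in \cite{dgr}, together with the domination theorem of Liggett, Schonmann and Stacey~\cite{lss}. To reach all subcritical temperatures, it needs Bodineau's slab percolation theorem~\cite{bodineau05} when $d\ge 3$ and crossing estimates~\cite{dhn} when $d=2$. It also needs the equality of the free and wired random cluster measures, which is another theorem of Bodineau~\cite{bodineau06}. Severo~\cite{severo} has since found a shorter proof of the slab theorem, and Gunaratnam, Krachun, Panagiotis, Panis and Severo~\cite{gkpps} have extended that approach to general real-valued spins. These arguments pass through the positivity of surface tension, a comparison of boundary conditions in a half-space, local uniqueness of large clusters, and renormalization.

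In this article, we replace this whole chain by one differential inequality, Lemma~\ref{scalelmm}. The idea is as follows. Take a large cube of side $L$ and a smaller cube inside it, and let $g(u)$ and $f(u)$ be the correlations of the spin at $u$ with their respective magnetizations. A correlation inequality bounds the total variation of $f/g$ in terms of the derivative, in the inverse temperature, of the mean square magnetization of the large cube. This derivative is of order one on average, since it is the derivative of a bounded increasing function. But a function that is far from constant on the large cube has total variation at least of order $L^{d-1}$. So $f/g$ is nearly constant, and this forces the large cube to be almost as magnetized as the small one. Iterating carries the order from a fixed scale, where the infinite volume measure is a good approximation, up to the size of the system.

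The correlation inequality is a special case of Ginibre's inequalities~\cite{ginibre}, in the style of Lebowitz~\cite{lebowitz}, and we include its short proof. Using an inequality of this kind to bound a temperature derivative from below by a quantity of surface order is an idea of Lebowitz and Pfister~\cite{lebowitzpfister}, who applied it to the surface tension (see also \cite[Appendix A]{severo}). Their argument is the closest precursor of ours. The difference is that we apply the inequality to ratios of two-point functions under the free boundary condition, so that different boundary conditions never have to be compared. The only facts about the Ising model that we quote are Griffiths' inequalities and the textbook properties of the random cluster model listed in Subsection~\ref{fksec}. Coarse graining gives more than is needed here, such as large deviation bounds of surface order, and we do not recover those.

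\section{Results}
Fix $d\ge 2$ and $h\in\R$. Write $B_n := \{-n,\ldots,n\}^d$ and $N:=|B_n|$, and let $E(\Lambda)$ be the set of nearest neighbor edges with both ends in a set $\Lambda\subseteq\Z^d$. The disorder $(J_i)_{i\in B_n}$ is i.i.d., with $\E J_i=0$, $\E J_i^2=1$, and $\E e^{xJ_i}<\infty$ for all $x$ near zero. The Hamiltonian is
\[
H_n(\sigma) := -\sum_{\{i,j\}\in E(B_n)} \sigma_i \sigma_j  - \frac{h}{\sqrt{N}} \sum_{i\in B_n} J_i \sigma_i, \qquad \sigma\in\{-1,1\}^{B_n}.
\]
Given the disorder, let $\sigma,\sigma^1,\sigma^2,\ldots$ be independent samples from the probability measure proportional to $e^{-\beta H_n}$. Averages over these samples are written as $\avg{\cdot}$, and laws conditional on the disorder are called quenched. The magnetization and the overlaps are
\[
m = m(\sigma) := \frac1N\sum_{i\in B_n}\sigma_i, \qquad R_{k,l} := \frac1N\sum_{i\in B_n}\sigma_i^k\sigma_i^l.
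\]
Let $\beta_0$ denote the critical inverse temperature of the Ising model on $\Z^d$. The four theorems below are Theorems 2.1, 2.2, 2.3 and 2.8 of \cite{chatterjee23}, under the same hypotheses and with the same constant $q$. (The last of them is the theorem of Subsection 2.8 there.)

\subsection{Replica symmetry breaking and non-self-averaging}
The main theorem describes the quenched law of one overlap.
\begin{thm}[Replica symmetry breaking and non-self-averaging]\label{rsbthm}
For every $d\ge 2$ and $\beta>\beta_0$, there is a number $q=q(\beta,d)>0$ with the following property. Set
\[
X_n := \frac{\sqrt{q}\beta h}{\sqrt N}\sum_{i\in B_n}J_i.
\]
Then, as $n\to\infty$,
\[
\E\avg{(R_{1,2}^2-q^2)^2}\to 0 \quad\text{and}\quad \E[(\avg{R_{1,2}}-q\tanh^2X_n)^2]\to 0.
\]
In particular, $\avg{R_{1,2}}$ converges in law to $qT^2$, where $T:=\tanh(\sqrt q\beta hZ)$ and $Z$ is standard Gaussian.
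\end{thm}
Thus the overlap lives near the two points $\pm q$, with weights close to $\frac12(1\pm\tanh^2X_n)$. When $h\ne0$, these weights stay random in the limit.

\subsection{Ultrametricity}
The next result concerns three configurations.
\begin{thm}[Ultrametricity]\label{ultrathm}
In the setting of Theorem \ref{rsbthm}, the quenched law of $(R_{1,2},R_{1,3},R_{2,3})$ converges in distribution to the random measure that has mass $\frac14(1+3T^2)$ at $(q,q,q)$ and mass $\frac14(1-T^2)$ at each of $(q,-q,-q)$, $(-q,q,-q)$ and $(-q,-q,q)$. For each $\ve>0$, the quenched probability that $R_{1,3}\ge\min\{R_{1,2},R_{2,3}\}-\ve$ converges to $1$ in probability.
\end{thm}

\subsection{Behavior of the magnetization}
Both results reflect the fact that the overlap is asymptotically a product of magnetizations.
\begin{thm}[Behavior of the magnetization]\label{magthm}
In the setting of Theorem \ref{rsbthm}, each of the quantities
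\begin{gather*}
\E\avg{(m^2-q)^2},\qquad \E\avg{(R_{1,2}-m(\sigma^1)m(\sigma^2))^2},\\
\E[(\avg m-\sqrt q\tanh X_n)^2],\qquad \frac1N\sum_{j\in B_n}\E[(\avg{\sigma_j}-\avg m)^2]
\end{gather*}
tends to zero as $n\to\infty$. In particular, $\avg m$ converges in law to $\sqrt q\,T$.
\end{thm}

\subsection{Uniformity of correlations in the ordinary Ising model}
The last theorem is the zero field statement mentioned in the introduction.
\begin{thm}[Uniformity of correlations]\label{unifthm}
In the setting of Theorem \ref{rsbthm}, let $h=0$. Then for every even $l\ge2$,
\[
\lim_{n\to\infty}\frac1{N^l}\sum_{i_1,\ldots,i_l\in B_n}|\avg{\sigma_{i_1}\cdots\sigma_{i_l}}-q^{l/2}|=0.
\]
\end{thm}
Section \ref{zerosec} treats the case $h=0$, and Section \ref{fieldsec} adds the field. We do not revisit the other results of \cite{chatterjee23}. Those on pure states and on the Ghirlanda--Guerra identities are derived there from Theorems \ref{rsbthm} and \ref{magthm}, so they too no longer depend on coarse graining.

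\section{Proof of Theorem \ref{unifthm}}\label{zerosec}
For a finite set $\Lambda\subseteq\Z^d$, let $\avg{\cdot}_{\Lambda,\beta}$ denote expectation in the Ising model on $\Lambda$ with zero field and free boundary condition. For a nonempty finite set $A$, let $m_A:=|A|^{-1}\sum_{i\in A}\sigma_i$. A cube of side $L$ is a translate of $Q_L:=\{1,\ldots,L\}^d$.

Griffiths' inequalities~\cite[Chapter 3]{friedlivelenik} say that in a zero field Ising model with arbitrary nonnegative couplings, the expectation of a product of spins is nonnegative and nondecreasing in each coupling. Hence:
\begin{itemize}
\item[(G)] If $F$ is a polynomial in the spins with nonnegative coefficients, then $\avg F_{\Lambda,\beta}$ is nonnegative, and is nondecreasing in both $\Lambda$ and $\beta$.
\end{itemize}
We write $\avg{\cdot}_{\infty,\beta}$ for the limit as $\Lambda\uparrow\Z^d$.

\subsection{The FK-Ising model}\label{fksec}
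Let $p:=1-e^{-2\beta}$. The free FK-Ising measure $P_{\Lambda,\beta}$ picks a set $\omega\subseteq E(\Lambda)$ of open edges with probability proportional to $p^{|\omega|}(1-p)^{|E(\Lambda)|-|\omega|}2^{k(\omega)}$, where $k(\omega)$ counts the clusters (connected components) of the graph $(\Lambda,\omega)$. Connection by an open path is denoted by $\lra$. We use the following standard facts, all of which can be found in \cite[Chapters 1 and 3--5]{grimmett}.
\begin{itemize}
\item[(F1)] The measures $P_{\Lambda,\beta}$ increase stochastically with $\Lambda$ and $\beta$. Their weak limit $P_\beta$ as $\Lambda\uparrow\Z^d$ is invariant and ergodic under translations, and satisfies the FKG inequality.
\item[(F2)] Under $P_\beta$ there is almost surely at most one infinite cluster~\cite{burtonkeane}. The probability $\theta(\beta):=P_\beta(0\lra\infty)$ is positive for $\beta>\beta_0$.
\item[(F3)] For even $l$, $\avg{\sigma_{i_1}\cdots\sigma_{i_l}}_{\Lambda,\beta}$ is the $P_{\Lambda,\beta}$-probability that the list $i_1,\ldots,i_l$ can be split into pairs of connected vertices.
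\end{itemize}
The event in (F3) is an increasing union of increasing local events. Exchanging two increasing limits therefore shows that (F3) also holds for $\avg{\cdot}_{\infty,\beta}$ and $P_\beta$. We define
\[
q=q(\beta):=\theta(\beta)^2.
\]

\subsection{Correlations in infinite volume}
The FK-Ising model is used only in the next lemma, which is classical. Part (c) is proved by the method of van den Berg and Keane~\cite{bergkeane}; see also \cite[Chapter 5]{grimmett}.
\begin{lmm}\label{inflmm}
Let $\beta>\beta_0$. Then \textup{(a)} $\avg{\sigma_i\sigma_j}_{\infty,\beta}\ge q$ for all $i,j$; \textup{(b)} $\limsup_{n\to\infty}\avg{m_{B_n}^4}_{\infty,\beta}\le q^2$; and \textup{(c)} $q(t)\to q(\beta)$ as $t\uparrow\beta$.
\end{lmm}
\begin{proof}
By uniqueness of the infinite cluster and FKG, $P_\beta(i\lra j)\ge P_\beta(i\lra\infty,\,j\lra\infty)\ge q$. This is (a).

If four vertices can be split into connected pairs, then either all four are in the infinite cluster, or two of them share a finite cluster. Let $\rho_n$ be the fraction of $B_n$ that lies in the infinite cluster, and let $\mathcal C$ be the cluster of $0$. Averaging (F3) over the four vertices gives
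\[
\avg{m_{B_n}^4}_{\infty,\beta}\le \int\rho_n^4\,dP_\beta+6\int_{\{|\mathcal C|<\infty\}}\min\{1,|\mathcal C|/N\}\,dP_\beta.
\]
The first term tends to $q^2$ by the ergodic theorem, and the second tends to zero by dominated convergence. This is (b).

For $k<r$, let $U$ be the local event that, using only edges of $B_r$, the origin is connected to the boundary of $B_r$, and every vertex of $B_k$ that is connected to this boundary is also connected to the origin. If $U$ occurs and $B_k\lra\infty$, then $0\lra\infty$. So for $\beta_0<t_0<t<\beta$,
\[
\theta(t)\ge P_t(U)-P_{t_0}(B_k\not\lra\infty).
\]
As $t\uparrow\beta$, $P_t$ converges to $P_\beta$ on increasing local events, because the increasing limits in $t$ and $\Lambda$ can be exchanged. By inclusion-exclusion, $P_t(U)\to P_\beta(U)$. By uniqueness, $P_\beta$-almost surely on $\{0\lra\infty\}$, the event $U$ occurs for all large $r$. Thus $\lim_{t\uparrow\beta}\theta(t)\ge\theta(\beta)-P_{t_0}(B_k\not\lra\infty)$. The last probability tends to zero as $k\to\infty$, by ergodicity and the positivity of $\theta(t_0)$. Since $\theta$ is nondecreasing, (c) follows.
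\end{proof}

\subsection{Two elementary inequalities}
The first inequality is the consequence of Ginibre's inequalities referred to in the introduction.
\begin{lmm}\label{ginlmm}
Write $\avg\cdot=\avg\cdot_{\Lambda,\beta}$. For nonempty sets $A,Q\subseteq\Lambda$, let $f(u):=\avg{m_A\sigma_u}$ and $g(u):=\avg{m_Q\sigma_u}$. Then
\[
\sum_{\{u,v\}\in E(\Lambda)}|f(u)g(v)-f(v)g(u)|\le\partial_\beta\avg{m_Am_Q}.
\]
\end{lmm}
\begin{proof}
Let $\sigma'$ be an independent copy of $\sigma$, and let $\eta_i:=\sigma_i\sigma_i'$. Given $\eta$, the law of $\sigma$ is that of an Ising model with couplings $\beta(1+\eta_i\eta_j)\ge0$. So for any $x,y,u,v\in\Lambda$, the variable
\[
(\sigma_x-\sigma_x')(\sigma_u-\sigma_u')(\sigma_y+\sigma_y')(\sigma_v+\sigma_v')=(1-\eta_x)(1-\eta_u)(1+\eta_y)(1+\eta_v)\,\sigma_x\sigma_y\sigma_u\sigma_v
\]
has nonnegative mean, by the first Griffiths inequality. Expanding the left side, and recalling that odd correlations vanish, we get
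\[
\avg{\sigma_x\sigma_v}\avg{\sigma_y\sigma_u}-\avg{\sigma_x\sigma_u}\avg{\sigma_y\sigma_v}\le\avg{\sigma_x\sigma_y\sigma_u\sigma_v}-\avg{\sigma_x\sigma_y}\avg{\sigma_u\sigma_v}.
\]
Average this over $x\in A$ and $y\in Q$. Since the right side is symmetric in $u$ and $v$,
\[
|f(u)g(v)-f(v)g(u)|\le\avg{m_Am_Q\sigma_u\sigma_v}-\avg{m_Am_Q}\avg{\sigma_u\sigma_v}.
\]
The sum of the right side over all edges $\{u,v\}$ is $\partial_\beta\avg{m_Am_Q}$.
\end{proof}

The second is the usual $\ell^1$ Poincar\'e inequality.
\begin{lmm}\label{poinlmm}
If $D$ is a cube of side $k$ and $\phi:D\to\R$, then
\[
\frac1{|D|}\sum_{u,v\in D}|\phi(u)-\phi(v)|\le k\sum_{\{u,v\}\in E(D)}|\phi(u)-\phi(v)|.
\]
\end{lmm}
\begin{proof}
Join $u$ to $v$ by the shortest path that corrects the coordinates in the order $1,\ldots,d$, and apply the triangle inequality along it. If the path uses a given edge in direction $j$, then that edge determines $v_1,\ldots,v_{j-1}$ and $u_{j+1},\ldots,u_d$. So each edge is used by at most $k^{d+1}=k|D|$ pairs $(u,v)$.
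\end{proof}

\subsection{Long-range order in finite volume}
For integers $L\ge1$ and $r\ge0$, let
\[
M_r(L,\beta):=\avg{m_{Q_L}^2}_{Q_L+B_r,\,\beta}.
\]
This is the mean square magnetization of a cube of side $L$ when the free boundary is placed at distance $r$ from it. It lies in $(0,1]$ and is nondecreasing in $r$ and $\beta$. The following lemma is the heart of the proof. It is important that its constants do not involve $r$.
\begin{lmm}\label{scalelmm}
Let $\ell,L$ be positive integers with $\lambda:=L/\ell\ge3$. For all $r\ge0$ and $\beta>0$,
\[
M_r(\ell,\beta)-M_r(L,\beta)\le\frac{12d}{\lambda}+\biggl(\frac{\lambda^{5d}}{L^{d-1}}\,\partial_\beta M_r(L,\beta)\biggr)^{1/4}.
\]
\end{lmm}
\begin{proof}
Let $Q:=Q_L$ and $\avg\cdot:=\avg\cdot_{Q+B_r,\beta}$. Put
\[
a:=M_r(\ell,\beta),\qquad \delta:=6d/\lambda,\qquad z:=a-\avg{m_Q^2}-2\delta.
\]
We may assume that $z>0$, and we must bound $z^4$. Let $D:=\{\ell+1,\ldots,(\lfloor\lambda\rfloor-1)\ell\}^d$. This cube is tiled by cubes of side $\ell$, and every cube of side $\ell$ that meets $D$ is contained in $Q$. The side of $D$ is between $L-3\ell$ and $L$, so for every configuration,
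\begin{equation}\label{dq}
|m_D-m_Q|\le 2|Q\setminus D|/|Q|\le\delta.
\end{equation}

We first show that $g(u):=\avg{m_Q\sigma_u}$ is bounded below at every point of $D$. By the definition of $a$, some $w\in Q_\ell$ satisfies $\avg{m_{Q_\ell}\sigma_w}_{Q_\ell+B_r,\beta}\ge a$. For $u\in D$, the cube $S:=Q_\ell+u-w$ contains $u$, and so it lies in $Q$. By (G) and translation invariance,
\begin{equation}\label{glower}
g(u)\ge\lambda^{-d}\avg{m_S\sigma_u}\ge\lambda^{-d}\avg{m_S\sigma_u}_{S+B_r,\beta}\ge\gamma,\qquad\text{where }\gamma:=\lambda^{-d}a.
\end{equation}

Next, since $m_D$ is the average of the magnetizations of the tiles of $D$, there is a tile $A$ with $\avg{m_Am_Q}\le\avg{m_Dm_Q}$. Two applications of \eqref{dq} give
\[
\avg{m_Am_D}\le\avg{m_Am_Q}+\delta\le\avg{m_Dm_Q}+\delta\le\avg{m_Q^2}+2\delta.
\]
Also, $\avg{m_A^2}\ge a$ and $\avg{m_Am_D}\ge0$ by (G), and $\avg{m_Dm_Q}\ge\gamma$ by \eqref{glower}. Therefore
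\begin{equation}\label{detlower}
\Delta:=\avg{m_A^2}\avg{m_Dm_Q}-\avg{m_Am_D}\avg{m_Am_Q}\ge\avg{m_Dm_Q}\,(a-\avg{m_Am_D})\ge\gamma z.
\end{equation}

It remains to bound $\Delta$ from above. From here on the set $A$ is held fixed, including when we differentiate in $\beta$. Let $f(u):=\avg{m_A\sigma_u}$, and let $\phi:=f/g$ on $D$. Since $\gamma\le g\le1$ on $D$, we have for all $u,v\in D$ that
\[
\gamma^2|\phi(u)-\phi(v)|\le|f(u)g(v)-f(v)g(u)|\le|\phi(u)-\phi(v)|.
\]
Using the upper bound with Lemma \ref{poinlmm}, and then the lower bound with Lemma \ref{ginlmm}, we obtain
\begin{align*}
\Delta&=\frac1{|A||D|}\sum_{u\in A,\,v\in D}(f(u)g(v)-f(v)g(u))\\
&\le\frac L{\ell^d}\sum_{\{u,v\}\in E(D)}|\phi(u)-\phi(v)|\le\frac{\lambda^d}{L^{d-1}\gamma^2}\,\partial_\beta\avg{m_Am_Q}.
\end{align*}
The polynomial $(\lambda^dm_Q-m_A)m_Q$ has nonnegative coefficients, so $\partial_\beta\avg{m_Am_Q}\le\lambda^d\partial_\beta\avg{m_Q^2}$ by (G). Together with \eqref{detlower} and the bound $z\le a$, this yields
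\[
z^4\le a^3z=\lambda^{3d}\gamma^3z\le\lambda^{3d}\gamma^2\Delta\le\frac{\lambda^{5d}}{L^{d-1}}\,\partial_\beta\avg{m_Q^2}.\qedhere
\]
\end{proof}

We now integrate this inequality over a short interval of inverse temperatures and sum it over scales.
\begin{thm}\label{lrothm}
If $\beta>\beta_0$, then $\liminf_{n\to\infty}\avg{m_{B_n}^2}_{B_n,\beta}\ge q$.
\end{thm}
\begin{proof}
Take any $\ve\in(0,\beta-\beta_0)$, and let $F_r(L)$ be the average of $M_r(L,t)$ over $t\in[\beta-\ve,\beta]$. The average of $\partial_tM_r(L,t)$ over this interval is at most $1/\ve$. By Jensen's inequality, the average of its fourth root is at most $\ve^{-1/4}$.

Let $\alpha:=1/(5d+4)$, and take an integer $K$ with $K^\alpha\ge6$. For $L>K$, let $\ell:=\lceil L^{1-\alpha}\rceil$. Then $\lambda=L/\ell$ satisfies $3\le\frac12L^\alpha\le\lambda\le L^\alpha$. Since $d\ge2$, we have $\lambda^{5d}L^{1-d}\le L^{5d\alpha-1}=L^{-4\alpha}$. So Lemma~\ref{scalelmm} gives
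\[
F_r(L)\ge F_r(\ell)-(24d+\ve^{-1/4})L^{-\alpha}.
\]
Starting from any $L$, apply this repeatedly until the side length is at most $K$. Each step divides the side length by at least $3$, so the errors are dominated by a geometric series. Their sum is at most $CK^{-\alpha}$, where $C$ depends only on $d$ and $\ve$. By monotonicity in $\beta$, it follows that for all $L$ and $r$,
\[
M_r(L,\beta)\ge F_r(L)\ge\min_{\ell\le K}M_r(\ell,\beta-\ve)-CK^{-\alpha}.
\]
For fixed $\ell$, $M_r(\ell,\beta-\ve)$ converges as $r\to\infty$ to $\avg{m_{Q_\ell}^2}_{\infty,\beta-\ve}$, which is at least $q(\beta-\ve)$ by Lemma~\ref{inflmm}(a). Let $r\to\infty$, then $K\to\infty$, and finally $\ve\to0$, using Lemma \ref{inflmm}(c). We get
\[
\liminf_{r\to\infty}\ \inf_{L\ge1}M_r(L,\beta)\ge q.
\]
To finish, take $r:=\lfloor\sqrt n\rfloor$. Since $B_n=B_{n-r}+B_r$, (G) shows that
\[
\avg{m_{B_n}^2}_{B_n,\beta}\ge\frac{|B_{n-r}|^2}{|B_n|^2}\,M_r(2(n-r)+1,\beta),
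\]
and the ratio of volumes tends to $1$.
\end{proof}

\subsection{Concentration of the magnetization and the overlap}
For the rest of the paper, fix $\beta>\beta_0$ and abbreviate $\avg\cdot_{B_n,\beta}$ to $\avg\cdot_0$, also for several independent configurations. Since $N$ is odd, $m=m_{B_n}$ never vanishes. Let $s=s(\sigma)\in\{-1,1\}$ be its sign, and let $s_k:=s(\sigma^k)$.
\begin{cor}\label{conccor}
As $n\to\infty$, $\avg{(m-\sqrt q\,s)^2}_0\to0$ and $\avg{(R_{1,2}-qs_1s_2)^2}_0\to0$.
\end{cor}
\begin{proof}
By Theorem \ref{lrothm}, $\avg{m^2}_0\ge q-o(1)$. By (G) and Lemma \ref{inflmm}(b), $\avg{m^4}_0\le q^2+o(1)$. Hence $\avg{(m^2-q)^2}_0\to0$. The first claim follows, because $(m-\sqrt q\,s)^2=(|m|-\sqrt q)^2\le|m^2-q|$.

Let $G_{ij}:=\avg{\sigma_i\sigma_j}_0$. By (G) and Lemma \ref{inflmm}(a), both $G_{ij}$ and $q$ are at most $\avg{\sigma_i\sigma_j}_{\infty,\beta}$. So
\[
\frac1{N^2}\sum_{i,j\in B_n}|G_{ij}-q|\le2\avg{m^2}_{\infty,\beta}-\avg{m^2}_0-q\le2\avg{m^4}_{\infty,\beta}^{1/2}-\avg{m^2}_0-q\le o(1).
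\]
Since $0\le G_{ij}\le1$, this lets us replace every $G$ by $q$, with total error $o(1)$, in the identity
\[
\avg{(R_{1,2}-m(\sigma^1)m(\sigma^2))^2}_0=\frac1{N^4}\sum_{i,j,k,l\in B_n}(G_{ij}^2-2G_{ij}G_{ik}+G_{ij}G_{kl}).
\]
Thus the left side tends to zero. Combined with the first claim, this proves the second.
\end{proof}

\subsection{Proof of Theorem \ref{unifthm}}
As in \cite{chatterjee23}, expand the square to get
\[
\frac1{N^l}\sum_{i_1,\ldots,i_l\in B_n}(\avg{\sigma_{i_1}\cdots\sigma_{i_l}}_0-q^{l/2})^2=\avg{R_{1,2}^l}_0-2q^{l/2}\avg{m^l}_0+q^l.
\]
For even $l$, Corollary \ref{conccor} gives $\avg{R_{1,2}^l}_0\to q^l$ and $\avg{m^l}_0\to q^{l/2}$, so the right side tends to zero. The Cauchy--Schwarz inequality completes the proof. \qed

\section{Proofs of the main results}\label{fieldsec}
We return to the notation $\avg\cdot$ for the model with the random field. This model is obtained by reweighting $\avg\cdot_0$ by $e^V$, where
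\[
V(\sigma):=\frac{\beta h}{\sqrt N}\sum_{i\in B_n}J_i\sigma_i.
\]
We follow the change of measure and second moment method of \cite{chatterjee23}. Splitting according to the sign $s$ reduces the moment computations there to a single one. Since $\log\E e^{xJ_i}=x^2/2+O(|x|^3)$ near zero, we have, as $n\to\infty$,
\begin{equation}\label{mgf}
\E\exp\biggl(\frac1{\sqrt N}\sum_{i\in B_n}a_iJ_i\biggr)=\exp\biggl(\frac1{2N}\sum_{i\in B_n}a_i^2\biggr)+o(1),
\end{equation}
uniformly over nonrandom $a_i$ in any fixed bounded interval.

\begin{lmm}\label{fieldlmm}
As $n\to\infty$,
\[
\E\avg{(m-\sqrt q\,s)^2}\to0,\qquad\E\avg{(R_{1,2}-qs_1s_2)^2}\to0,\qquad\E[(\avg s-\tanh X_n)^2]\to0.
\]
\end{lmm}
\begin{proof}
By Jensen's inequality and spin flip symmetry, $\avg{e^V}_0\ge1$. So by \eqref{mgf}, there is a constant $C$ such that for all large $n$ and every function $F(\sigma^1,\sigma^2)\ge0$ that does not depend on the disorder,
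\[
\E\avg F\le\avg{F\,\E e^{V(\sigma^1)+V(\sigma^2)}}_0\le C\avg F_0.
\]
The first two claims now follow from Corollary \ref{conccor}.

For the third, let $\xi_i:=\sigma_i-\sqrt q\,s$, and define
\[
W(\sigma):=V(\sigma)-sX_n=\frac{\beta h}{\sqrt N}\sum_{i\in B_n}J_i\xi_i,\qquad Y_\pm:=2\avg{1_{\{s=\pm1\}}e^W}_0.
\]
Then we have the exact formula
\begin{equation}\label{exact}
\avg s=\frac{Y_+e^{X_n}-Y_-e^{-X_n}}{Y_+e^{X_n}+Y_-e^{-X_n}}=\tanh\biggl(X_n+\frac12\log\frac{Y_+}{Y_-}\biggr).
\end{equation}
Write $\xi^k_i:=\sigma^k_i-\sqrt q\,s_k$. By Corollary \ref{conccor}, in probability under $\avg\cdot_0$,
\begin{align*}
\frac1N\sum_{i\in B_n}(\xi_i)^2&=1-2\sqrt q\,sm+q\to1-q,\\
\frac1N\sum_{i\in B_n}\xi_i^1\xi_i^2&=R_{1,2}-\sqrt q\,s_2m(\sigma^1)-\sqrt q\,s_1m(\sigma^2)+qs_1s_2\to0.
\end{align*}
Let $\kappa:=e^{\beta^2h^2(1-q)/2}$. By \eqref{mgf}, the functions $\E e^{W(\sigma)}$ and $\E e^{W(\sigma^1)+W(\sigma^2)}$ are uniformly bounded for large $n$, and converge in probability under $\avg\cdot_0$ to $\kappa$ and $\kappa^2$, respectively. Each value of $s$ has probability $\frac12$ under $\avg\cdot_0$, so $Y_\pm-\kappa=2\avg{1_{\{s=\pm1\}}(e^W-\kappa)}_0$. Therefore
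\[
\E[(Y_\pm-\kappa)^2]\le4\bigl\langle\bigl|\E[(e^{W(\sigma^1)}-\kappa)(e^{W(\sigma^2)}-\kappa)]\bigr|\bigr\rangle_0\to0.
\]
Thus $Y_+/Y_-\to1$ in probability. Since $\tanh$ is bounded and Lipschitz, \eqref{exact} gives the third claim.
\end{proof}

In what follows, $U\approx U'$ means that $\E\avg{(U-U')^2}\to0$. All the variables that appear are bounded by $1$, so this relation is preserved by products and by applying $\avg\cdot$. Lemma \ref{fieldlmm} says that
\[
m\approx\sqrt q\,s,\qquad R_{1,2}\approx qs_1s_2,\qquad\avg s\approx\tanh X_n.
\]
Note also that $\tanh X_n\to T$ in law, by the central limit theorem.

\subsection{Proof of Theorem \ref{magthm}}
The three relations above give $m^2\approx q$, $R_{1,2}\approx m(\sigma^1)m(\sigma^2)$ and $\avg m\approx\sqrt q\tanh X_n$. These are the first three assertions, and the last of them implies the convergence in law. The fourth assertion follows from the second and the identity
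\[
\frac1N\sum_{j\in B_n}(\avg{\sigma_j}-\avg m)^2=\avg{R_{1,2}}-\avg m^2=\avg{R_{1,2}-m(\sigma^1)m(\sigma^2)}.
\]
This proves the theorem. \qed

\subsection{Proof of Theorem \ref{rsbthm}}
The number $q=\theta(\beta)^2$ depends only on $\beta$ and $d$, and it is positive by (F2). Squaring the relation $R_{1,2}\approx qs_1s_2$ gives $R_{1,2}^2\approx q^2$. Applying $\avg\cdot$ to it gives $\avg{R_{1,2}}\approx q\avg s^2\approx q\tanh^2X_n$, and the right side converges in law to $qT^2$. \qed

\subsection{Proof of Theorem \ref{ultrathm}}
By Lemma \ref{fieldlmm}, the Wasserstein distance between the quenched laws of $(R_{1,2},R_{1,3},R_{2,3})$ and $q(s_1s_2,s_1s_3,s_2s_3)$ tends to zero in probability. Given the disorder, $s_1,s_2,s_3$ are i.i.d.~signs with mean $\avg s$. So the second law has mass $\frac14(1+3\avg s^2)$ at $(q,q,q)$, and mass $\frac14(1-\avg s^2)$ at each of the other three points. Since $\avg s\to T$ in law, the first assertion follows. The second holds because $R_{k,l}\approx qs_ks_l$ for $k\ne l$, and $s_1s_3\ge\min\{s_1s_2,s_2s_3\}$ for every choice of signs. \qed

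\end{document}
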